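\documentclass[prl, twocolumn, nobalancelastpage, nobibnotes]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Note on the exact range of the non-relativistic spin-statistics connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find necessary and sufficient conditions for a gapped spectrum to arise, with a prescribed statistics, from a local $SU(2)$ invariant Lagrangian bilinear in Hermitian fields. Any number of spins and flavors is allowed, and no boost or discrete symmetry is assumed. The spectrum of any such theory can be realized with the normal statistics. The abnormal statistics meets exactly two obstructions, and both vanish for massive Galilean fields.
\end{abstract}

\maketitle

In a note on Galilean fields \cite{ss04}, Sudarshan and Shaji have shown that a massive field can be made Hermitian by doubling its components. They conclude that their non-relativistic proof of the spin-statistics connection \cite{ss03} extends to such fields, which Puccini and Vucetich dispute \cite{pv}. It is known that neither Galilean invariance \cite{ll67,hagen} nor Euclidean invariance \cite{wightman} enforces the connection by itself. The strongest positive result that we know of is due to Lian \cite{lian}. He considers a single spin $j$ field with $2(2j+1)$ components, invariant under $C$ and $T$, and shows that its statistics is normal if the energy has branch points in the complex momentum plane. A recent variational argument \cite{puzzle} is likewise confined to minimal spinors. Lattice bosons and fermions with a common spectrum have been studied in \cite{gong}, with a view to band topology.

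Here we allow arbitrary mixing of spins and flavors, dispense with $C$ and $T$, and determine exactly which spectra force the normal statistics. In every other case we construct a local theory with the same spectrum and the abnormal statistics.

The construction of \cite{ss04} represents the mass by
\begin{equation}
 M=mY,\qquad Y=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
\end{equation}
The field equation is $i\partial_t\xi=EY\xi$, where $E=\epsilon+{\bf p}^2/2m$. We have set $\hbar=1$ and included an internal energy $\epsilon>0$, which can be shifted at will by a time dependent phase. This equation follows from
\begin{equation}
 \label{eq:lag}
 {\cal L}=\tfrac12\,\xi^TD(i\partial_t,-i\nabla)\,\xi
\end{equation}
with either of the matrices
\begin{equation}
 \label{eq:gal}
 D_{\rm Bose}=\omega Y-E,\qquad D_{\rm Fermi}=\omega-EY .
\end{equation}
Both are the Schr\"odinger Lagrangian in Hermitian components. Both are Galilean invariant and give positive norms and energies, for any spin. Doubling therefore restores hermiticity but does not select the statistics. To see what does, we need the general Lagrangian of the form (\ref{eq:lag}).

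Let $\xi$ have finitely many Hermitian components, on which $SU(2)$ acts by real orthogonal matrices, and let $V$ be the complexified space of components. A bilinear Lagrangian does not couple integral to half-integral spins, or commuting to anticommuting fields. So we fix $\tau=(-1)^{2s}$, and put $\sigma=1$ for bosons and $\sigma=-1$ for fermions. The statistics is normal if $\sigma\tau=1$ and abnormal otherwise. By a {\em local theory} we mean a polynomial matrix $D(\omega,{\bf p})$ with three properties.

(i) $D$ is Hermitian for real arguments and rotationally covariant, and $D(-\omega,-{\bf p})^T=\sigma D(\omega,{\bf p})$.

(ii) The coefficient of the highest power of $\omega$ in $\det D$ is a nonzero constant.

(iii) For each real ${\bf p}$ the poles of $G=D^{-1}$ in $\omega$ are simple, real and nonzero. The residues at the positive poles are positive semidefinite.

Property (i) says that the action is real and invariant and that the fields have statistics $\sigma$. Property (iii) gives positive norms and strictly positive energies. Indeed, write the residue at each positive pole as a sum of terms $u_ju_j^\dagger$ with linearly independent $u_j$. The field is then the superposition of the modes $u_ja_je^{i({\bf p}\cdot{\bf x}-E_jt)}$ and their adjoints, with Fock operators $a_j$ of statistics $\sigma$. Its commutator or anticommutator is the Fourier transform of the sum of all residues of $e^{-i\omega t}G$. By (ii) this sum and its time derivatives are polynomials in ${\bf p}$ at $t=0$, so the fields are local. Constraint variables and higher derivatives are permitted. The massive Klein-Gordon, Dirac and Proca fields are included along with (\ref{eq:gal}).

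Take ${\bf p}=k{\bf e}_3$. Then $D$ splits into blocks $D_h(\omega,k)$ on the helicity spaces $V_h$, where $J_3=h$. Let $R$ be the rotation by $\pi$ about ${\bf e}_2$, and let $\Theta$ be $R$ followed by complex conjugation. Each of the two operations reverses $J_3$. Thus $\Theta$ is an antiunitary map of $V_h$ to itself, and for real $\omega$ and $k$ property (i) gives
\begin{align}
 \Theta D_h(\omega,k)\Theta^{-1}&=\sigma D_h(-\omega,k),\qquad \Theta^2=\tau, \label{eq:theta}\\
 RD_h(\omega,k)R^{-1}&=D_{-h}(\omega,-k). \label{eq:R}
\end{align}
The sign of $\Theta^2$ is the symmetry or antisymmetry of the $SU(2)$ scalar product on which the argument of \cite{ss03} rests. It follows that $\det D_h$ is a constant multiple of a real polynomial
\begin{equation}
 \label{eq:P}
 P_h(\omega,k)=\prod_{j=1}^{n_h}\left[\omega^2-E_{hj}(k)^2\right],
\end{equation}
with $E_{hj}(k)>0$ for real $k$ and $P_{-h}(\omega,k)=P_h(\omega,-k)$. We call any finite family of such polynomials, with all $h$ integral or all half-integral, a {\em spectrum}.

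Helicity zero requires one more notion. Since $P_0$ is even in $k$, the equation $P_0(\omega,i\kappa)=0$ defines a real curve in the half plane of real $\omega$ and $\kappa>0$. A {\em level function} is a locally constant function $S(\omega,\kappa)$ on the complement of this curve with the following property. At fixed $\kappa$, as $\omega$ increases through a root of multiplicity $r$, it jumps by one of the numbers $r,r-2,\ldots,-r$. The curve cuts out finitely many regions, so a level function is a finite labeling of these regions. We write $\sig$ for the number of positive minus the number of negative eigenvalues of a Hermitian matrix. Our result is the following.

{\em A spectrum belongs to a local theory with statistics $\sigma$ if and only if the three conditions below can be met. The theory can then be taken to be of first order in $\partial_t$.}

{\em {\rm (A)} Near ${\bf p}=0$ there is an analytic, Hermitian, covariant matrix $\Omega({\bf p})$, acting in a unitary representation $W$ of $SU(2)$, whose blocks $\Omega_h(k)$ have the eigenvalues $E_{hj}(k)$.}

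{\em {\rm (B)} If the statistics is abnormal, then for each $h$ the product $\prod_jE_{hj}(k)$ is a polynomial in $k$.}

{\em {\rm (C)} If the spins are integral, there is a level function with $S(-\omega,\kappa)=\sigma S(\omega,\kappa)$ such that, for $\omega>0$ and small $\kappa$,}
\begin{equation}
 \label{eq:init}
 S(\omega,\kappa)=\tfrac12\sig\big(R[\omega-\Omega_0(i\kappa)]\big)+{\rm const}.
\end{equation}

Condition (A) does not involve the statistics. It says that slow particles have an ordinary one-particle Hamiltonian, with the spins contained in $W$. On the helicity zero state of spin $s$ we have $R=(-1)^s$. If no even spin shares its rest energy with an odd spin, Eq.~(\ref{eq:init}) just says that the branch issuing from a spin $s$ particle contributes a jump $(-1)^s$.

We first prove that the conditions are necessary, beginning with (B). By (\ref{eq:theta}) and hermiticity,
\begin{equation}
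 (\Theta w)^\dagger D_h(0,k)v=\sigma\tau\,(\Theta v)^\dagger D_h(0,k)w .
\end{equation}
For abnormal statistics this bilinear form is antisymmetric, so its determinant is the square of its Pfaffian. Hence $\prod_jE_{hj}^2=q(k)^2$ for a polynomial $q$. The left side is positive for real $k$. So $q$ is real and of one sign, and $\prod_jE_{hj}=\pm q$.

For (A) we use the block Hankel construction of linear systems theory. Let $n=\sum_hn_h$ and $w(\omega)=(1,\omega,\ldots,\omega^{n-1})^T$. Choose a circle in the right half plane that encloses the positive poles of $G$ for small ${\bf p}$, and define
\begin{equation}
 {\cal M}_r({\bf p})=\oint\frac{d\omega}{2\pi i}\,\omega^r\,w w^T\otimes G,\qquad r=0,1 .
\end{equation}
These matrices are analytic and covariant. At a simple pole the rank of the residue equals the order of the zero of $\det D$, as the Smith normal form shows. There are thus $n$ vectors $w(E_j)\otimes u_j$, and they are independent by Vandermonde's determinant. Let $F$ have them as columns and let $\hat E=\diag(E_j)$. Then ${\cal M}_0=FF^\dagger$ and ${\cal M}_1=F\hat EF^\dagger$. Let $\Pi$ project orthogonally on the range $W$ of ${\cal M}_0(0)$, and put $N=(\Pi{\cal M}_0\Pi)^{-1/2}$ on $W$. For small ${\bf p}$ the $n\times n$ matrix $U=N\Pi F$ is unitary, and so
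\begin{equation}
 \Omega=N\Pi{\cal M}_1\Pi N=U\hat EU^\dagger
\end{equation}
satisfies (A).

For (C) we note that $R^2=1$ on $V_0$, and that $RD_0(\omega,i\kappa)$ is Hermitian by (\ref{eq:R}). Put $S=\frac12\sig RD_0(\omega,i\kappa)$. At a root of multiplicity $r$ at most $r$ eigenvalues vanish, and the sign of the determinant is multiplied by $(-1)^r$. So $S$ is a level function. Its jumps are the Krein signatures of stability theory \cite{km}. By (\ref{eq:theta}) and (\ref{eq:R}), $\Theta$ transforms $RD_0(\omega,i\kappa)$ into $\sigma D_0(-\omega,i\kappa)R$, which gives $S(-\omega,\kappa)=\sigma S(\omega,\kappa)$.

It remains to check (\ref{eq:init}). The first block row of ${\cal M}_0\Pi N$ is the analytic covariant matrix $Z=(u_1,\ldots,u_n)U^\dagger$. Therefore
\begin{equation}
 G=Z(\omega-\Omega)^{-1}Z^\dagger+G_1 ,
\end{equation}
where $G_1$ is the Cauchy integral of $G$ over the circle and is regular inside it. We continue the helicity zero block to $k=i\kappa$, where $Z^\dagger$ becomes $RZ(i\kappa)^\dagger R$. The Hermitian matrix
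\begin{equation}
 \begin{pmatrix}-R(\omega-\Omega_0)&Z(i\kappa)^\dagger\\ Z(i\kappa)&G_1R\end{pmatrix}
\end{equation}
then has the Schur complement $(RD_0)^{-1}$. Its determinant is a nonzero constant divided by $\det(\omega+\Omega_0)$. Its signature, which is $2S-\sig R(\omega-\Omega_0)$, is therefore constant for small $\kappa$ and real $\omega$ inside the circle. Neither term jumps at positive $\omega$ outside the circle. This proves (\ref{eq:init}).

We turn to the converse and assume (A), (B) and (C). For each $h\geq0$ we shall build a model that is rational in $k$, remove its singularities, and then join the helicities at ${\bf p}=0$. The first step uses a scaled trace form, following Bender's method as applied by Hanselka \cite{hanselka} to real symmetric polynomial matrices. The second uses maximal lattices, a standard device in the theory of quadratic forms \cite{scharlau}. We also need two theorems of Witt \cite{witt} on a smooth irreducible projective curve over $\mathbb R$. First, a rational function that is nonnegative at all real points where it is defined is a sum of two squares of rational functions. Second, any assignment of signs to the real points that is locally constant outside a finite set is, outside a finite set, the sign of a rational function.

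Put $x=k$ if $h>0$ and $x=k^2$ if $h=0$. Write $P_h=\prod_aQ_a(\omega^2,x)$, where the real polynomials $Q_a(y,x)$ are irreducible and monic in $y$, with repetitions allowed. On each curve $Q_a=0$ we choose a nonzero real rational function $\phi_a(y,x)$, and set
\begin{equation}
 c_a=\phi_a\ \ \mbox{(fermions)},\qquad c_a=\omega\phi_a\ \ \mbox{(bosons)}.
\end{equation}
For $h>0$ we take $\phi_a=1$. For $h=0$ we delete finitely many values of $x$, so that the real curves fall into smooth arcs, any two of which are disjoint or identical. An arc with $x=-\kappa^2<0$ and $y>0$, of multiplicity $r$, lies on $r$ of the factors. We give these $r$ copies signs that add up to the jump of $S$ at $\omega=\sqrt y$, and give every other arc the sign $+$. Witt's second theorem supplies $\phi_a$ with these signs. Since $c_a(-\omega)=-\sigma c_a(\omega)$, the signs of the $c_a$ add up to the jumps of $S$ at negative $\omega$ as well.

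Let $X$ be the space of tuples $f=(f_a)$, where $f_a$ is a polynomial in $\omega$ modulo $Q_a(\omega^2,x)$ with coefficients in $\mathbb C(k)$. A bar will denote conjugation of the numerical coefficients. Let $L$ be multiplication by $\omega$, so that its characteristic polynomial is $P_h$, and define
\begin{align}
 \langle f,g\rangle&=\sum_a\ \sum_{\omega:\,Q_a=0}c_a\,\bar f_a\,g_a, \label{eq:trace}\\
 (\Theta f)_a&=\theta_a\,\bar f_a(-\omega,k).
\end{align}
For integral $h$ we take $\theta_a=1$. For half-integral $h$ the function $y$ is positive on the real curve, so $y=z_1^2+z_2^2$ by Witt's first theorem, and we take $\theta_a=\omega/(z_1+iz_2)$. In both cases $\bar\theta_a\theta_a=1$. The form (\ref{eq:trace}) is Hermitian and nondegenerate, $L$ is self-adjoint, and
\begin{equation}
 \label{eq:alg}
 \Theta^2=\tau,\quad \Theta L=-L\Theta,\quad
 \langle\Theta f,\Theta g\rangle=-\sigma\langle g,f\rangle .
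\end{equation}
Hence the bilinear form $\beta(f,g)=\langle\Theta f,g\rangle$ obeys
\begin{equation}
 \label{eq:beta}
 \begin{split}
 \beta(g,f)&=-\sigma\tau\,\beta(f,g),\\
 \beta(Lf,g)&=-\beta(f,Lg).
 \end{split}
\end{equation}
For $h=0$ there is the further symmetry $(\rho f)(\omega,k)=f(\omega,-k)$, which commutes with $L$ and $\Theta$. Statements about $\rho$ will refer to this case only.

Near a complex point $k_0$ we allow meromorphic coefficients in $X$. A {\em lattice} at $k_0$ is the set of combinations of some basis with coefficients analytic at $k_0$. It is {\em integral} if $\beta$ is analytic on it, and {\em self-dual} if in addition the matrix of $\beta$ is invertible at $k_0$. We want an $L$ invariant self-dual lattice at every point. The family must be preserved by $\Theta$, which carries $k_0$ to $k_0^*$, and by $\rho$, which carries $k_0$ to $-k_0$. Outside a finite set, which we take to be symmetric and to contain $0$, the powers of $\omega$ generate such lattices. It is enough to treat one point from each orbit in this set, respecting any symmetry that fixes the point. There are four cases.

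Suppose first that $k_0$ is real and nonzero. The roots $E_{hj}(k)$ can be labeled analytically near $k_0$, because a Puiseux series that is real on both sides of $k_0$ has no fractional powers. The eigenspaces of $L$ are mutually orthogonal. On those with positive eigenvalue the form is positive on both sides of $k_0$, so every norm is the square of a real meromorphic function. The Gram-Schmidt process gives orthonormal eigenvectors $e_j$. The $e_j$ and $\Theta e_j$ generate the required lattice.

At $k_0=0$ we use (A). Regard $W$ as a real space, with complexification $V^0=W\oplus\bar W$, and put
\begin{equation}
 \label{eq:D0}
 \begin{split}
 D^0&=K^0(\omega-L^0),\qquad K^0=\diag(1,-\sigma),\\
 L^0&=\diag\big(\Omega({\bf p}),-\Omega(-{\bf p})^T\big).
 \end{split}
\end{equation}
In a real basis $D^0$ satisfies (i) and (iii) for small ${\bf p}$. The meromorphic $V^0_h$ valued functions carry the form $f(k^*)^\dagger K^0g(k)$, the operator $L^0_h$, and the maps $f\mapsto\Theta f(k^*)$ and $\rho f=Rf(-k)$. We claim that this structure is isomorphic to $X$ near $k=0$.

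Both spaces have bases $e_j,\Theta e_j$ as above, with the same eigenvalues, and this settles $h>0$. For $h=0$ we must also match $\rho$. If an eigenvalue $E(k)$ is not even, we choose the basis for $E(-k)$ to be the $\rho$ image of the basis for $E(k)$. If it is even, we orthogonalize a basis fixed by $\rho$. The norms are even functions, so after normalization $\rho e_j=\pm e_j$. The sum of these signs is the signature, on this eigenspace, of
\begin{equation}
 [f,g]=\langle\rho f,g\rangle,
\end{equation}
which is a Hermitian form at $k=i\kappa$. For $V^0_0$ it equals the jump of $\frac12\sig R(\omega-\Omega_0)$ across $E(i\kappa)$. For $X$, Eq.~(\ref{eq:trace}) gives
\begin{equation}
 \label{eq:krein}
 [f,g]=\sum_a\sum_{\omega}c_a\,f_a(\omega^*,i\kappa)^*\,g_a(\omega,i\kappa).
\end{equation}
A real root contributes the sign of $c_a$ to the signature, and a pair of complex roots contributes zero. So we obtain the jump of $S$. The two jumps agree by (\ref{eq:init}), which proves the claim. As the lattice at $0$ we take the image of the analytic $V^0_h$ valued functions.

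Next let $k_0$ be fixed by none of the symmetries, and put $t=k-k_0$. The powers of $\omega$, multiplied by a high power of $t$, generate an $L$ invariant integral lattice. Enlarge it to a maximal one, $\Lambda$. Let $\Lambda^\#$ be its dual with respect to $\beta$ and put $T=\Lambda^\#/\Lambda$. We must show that $T=0$. If $r\geq2$ were the least integer with $t^rT=0$, then $\Lambda+t^{r-1}\Lambda^\#$ would be a larger invariant integral lattice. So $tT=0$, and the residue of $\beta$ in $t$ is a nondegenerate form $b$ on $T$ obeying (\ref{eq:beta}). By maximality, $b$ cannot vanish identically on a nonzero invariant subspace.

Let $T_\lambda$ denote the generalized eigenspaces of $L$ in $T$. By (\ref{eq:beta}) an eigenvector with $\lambda\neq0$ has $b(v,v)=0$, so $T=T_0$. If $LT_0\neq0$, then $b$ would vanish on the last nonzero space $L^rT_0$. So $LT_0=0$, and $T$ has no null vector at all. For normal statistics $b$ is antisymmetric and therefore $T=0$. For abnormal statistics $b$ is symmetric and $\dim T\leq1$. In this case $\beta(f,Lg)$ is antisymmetric, so $\det\beta\,\det L$ is a square. By (B), $\det L=\pm\prod_jE_{hj}^2$ has even order at $k_0$. The order of $\det\beta$ on $\Lambda$, which is $\dim T$, is then even too, and again $T=0$.

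The last case is $h=0$ and $k_0=i\kappa_0$ with $\kappa_0>0$. This point is fixed by the antilinear involution $\gamma=\Theta\rho$, and $[f,g]=\beta(\gamma f,g)$. We use the coordinate $t=\kappa-\kappa_0$ and take $\Lambda$ maximal among the integral lattices invariant under both $L$ and $\gamma$. The arguments for $tT=0$ and $LT_0=0$ are unchanged. We keep the notation $[\ ,\ ]$ for the residue of that form on $T$.

If $v$ is an eigenvector with $\lambda\neq0$, then $[v,v]\neq0$, since otherwise $b$ would vanish on the invariant span of $v$ and $\gamma v$. As $L$ is self-adjoint, $\lambda$ is real, $T_\lambda$ has no Jordan chains, and $[\ ,\ ]$ is definite on $T_\lambda$. In $T_0$ no nonzero vector fixed by $\gamma$ can be null for $b$. For bosons this gives $T_0=0$, and for fermions it makes $[\ ,\ ]$ definite on $T_0$.

Now fix a real $\lambda$. The spectral projector of $L$ on the roots that tend to $\lambda$ as $t\to0$ splits off an orthogonal summand of $\Lambda$. This summand has a basis orthogonal for $[\ ,\ ]$, with norms $\pm1$ and $\pm t$. The vectors of the second kind, divided by $t$, form a basis of $T_\lambda$, and so they all carry the same sign. The signature of the summand therefore changes by $\pm2\dim T_\lambda$ as $t$ passes through zero. But by (\ref{eq:krein}) this signature is
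\begin{equation}
 S(\lambda+\delta,\kappa)-S(\lambda-\delta,\kappa)
\end{equation}
for a small fixed $\delta>0$, which is constant near $\kappa_0$. Hence $T=0$ here also.

We now have a self-dual lattice at every point. The elements of $X$ that lie in all of them form a free $\mathbb C[k]$ module $\Gamma$, invariant under $L$, $\Theta$ and $\rho$. We have changed only finitely many lattices, so by the Chinese remainder theorem a basis of $\Gamma$ is a basis of each of them.

This basis can be chosen so that its complex span is invariant under $\Theta$ and $\rho$. For $\tau=1$ we take an $\mathbb R[k]$ basis of the vectors fixed by $\Theta$. For $\tau=-1$, $i$ and $\Theta$ generate the quaternions $\mathbb H$. Then $\Gamma$ is finitely generated and torsion free over the Euclidean ring $\mathbb H[k]$, and hence free. For $h=0$ let $\Gamma_\pm$ consist of the $\Theta$ fixed vectors with $\rho=\pm1$, so that $k^2\Gamma_+\subset k\Gamma_-\subset\Gamma_+$. We choose an $\mathbb R[k^2]$ basis of $\Gamma_+$ whose first members give a basis of $k\Gamma_-/k^2\Gamma_+$, and divide those members by $k$. In each case evaluation at $k=0$ identifies the span with $V^0_h$.

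Let $K_h$ and $L_h$ be the matrices of $\langle\ ,\ \rangle$ and $L$ in this basis, and put
\begin{equation}
 D'_h(\omega,k)=K_h(k)\,[\omega-L_h(k)] .
\end{equation}
This is a Hermitian polynomial matrix. It obeys (\ref{eq:theta}), and also (\ref{eq:R}) when $h=0$. Since $\det K_h$ has no complex zeros, $\det D'_h$ is a constant times $P_h$. At a real $k\neq0$ the form is positive on the eigenvectors of $L_h$ with positive eigenvalue, and $L_h$ is diagonalizable. This follows from (\ref{eq:trace}) at the points we did not alter, and from the basis $e_j,\Theta e_j$ at the others. Near $k=0$ we have
\begin{equation}
 \label{eq:cong}
 g(k^*)^\dagger D'_h(\omega,k)\,g(k)=D^0_h(\omega,k),
\end{equation}
where $g$ is analytic, commutes with $\Theta$ and $\rho$, and has $g(0)=1$. So (iii) holds at every real $k$. For real $k$, $\det g$ is real and $(\det g)^2=\det K^0_h/\det K_h$ is constant, so $\det g=1$.

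To join the helicities we first add constraint variables. These form a second copy of $V^0$, on which both $D'$ and $D^0$ are the constant matrix $\diag(1,\sigma)$ and $g=1$. The spectrum is unaffected. We claim that $g$ can now be approximated to any order in $k$ by polynomial matrices with determinant $1$ and the same symmetries.

By induction it suffices to reproduce the leading term of $g=1+k^rA+\cdots$. Here $A$ is traceless and commutes with $\Theta$, and $RAR=(-1)^rA$ if $h=0$. If $A^2=0$ we use $1+k^rA$. Leading terms add under multiplication, so sums of such matrices are covered too. The matrices commuting with $\Theta$ are the real matrices if $\tau=1$ and the quaternionic matrices if $\tau=-1$, and the added variables make their size at least two. Matrices with a single off-diagonal entry have square zero, and so does $\left(\begin{smallmatrix}q&-q\\ q&-q\end{smallmatrix}\right)$. We thus obtain $\diag(q,-q)$ and, by conjugation and subtraction, $\diag(0,q-aqa^{-1})$. These span the traceless matrices, which proves the claim for $h>0$.

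For $h=0$ we decompose $A$ according to the eigenspaces of $R$. If $r$ is odd, $A$ is the sum of two off-diagonal blocks, each of square zero. If $r$ is even, $A$ is block diagonal and the preceding argument applies within each block. This leaves a multiple $c(e_{11}-e_{22})$ of matrix units whose indices lie in different blocks. It is the leading term of the group commutator of $1+ke_{12}$ and $1+ck^{r-1}e_{21}$. The claim follows.

Let $s$ be the largest spin in $W$. Replace $g$ on the left of (\ref{eq:cong}) by an approximant that agrees with it through order $k^{2s}$, and call the result $D_h$. Define $D_{-h}$ by (\ref{eq:R}). The direct sum of these blocks differs from a Taylor polynomial of $D^0$, which is covariant, by a polynomial $\Delta(\omega,k)$ divisible by $k^{2s}$. The matrices on the field space decompose into multiplets of integral spin $\ell\leq2s$. As $\Delta$ commutes with $J_3$, it is a sum of terms $f(\omega,k)\,{\cal T}_{\ell0}$, where ${\cal T}_{\ell0}$ is the member of weight zero of such a multiplet. By (\ref{eq:R}), $f$ has parity $(-1)^\ell$ in $k$, so $f=k^\ell\tilde f(\omega,k^2)$ with $\tilde f$ a polynomial. Up to a constant, this term is the restriction to the axis of the covariant polynomial
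\begin{equation}
 \tilde f(\omega,{\bf p}^2)\sum_m|{\bf p}|^\ell\,Y_{\ell m}(\hat{\bf p})^*\,{\cal T}_{\ell m}.
\end{equation}
The blocks therefore extend to a covariant polynomial $D(\omega,{\bf p})$, linear in $\omega$. Properties (i) to (iii) hold on the axis, and so everywhere. This completes the proof.

The result shows that the two statistics are not on an equal footing. {\em The spectrum of every local theory is also the spectrum of a local theory with the normal statistics.} For half-integral spin the normal statistics needs only (A). For integral spin we take the odd level function of a Fermi theory, restrict it to $\omega>0$, and extend it evenly. In the opposite direction, (B) is the only obstruction to bosons of half-integral spin, while (B) and (C) are the only obstructions to fermions of integral spin.

If some helicity has a single branch and its energy is not a polynomial, (B) forces the normal statistics. For local Lagrangians this is the criterion of \cite{lian}, now without $C$ or $T$. With several branches the presence of branch points no longer decides the matter. Two spin $\frac12$ particles with energies $\sqrt{k^2+1}$ and $\sqrt{k^2+4}$ must be fermions. With energies $\sqrt{k^2+1}$ and $2\sqrt{k^2+1}$ they can be bosons.

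Condition (C) takes a simple form when the spins are all even or all odd. {\em For fermions it then holds if and only if $P_0(\omega,i\kappa)$ has only real roots for every real $\kappa$.} Indeed, by (\ref{eq:init}) an odd $S$ changes by $\pm2n_0$ between $\omega=-\infty$ and $\omega=+\infty$ at small $\kappa$. The same then holds at all $\kappa$, which requires $2n_0$ real roots. Conversely, if all the roots $\omega_j$ are real we can take $S=\pm\frac12\sum_j{\rm sgn}(\omega-\omega_j)$. Thus scalars of energy $\sqrt{k^2+m^2}$ cannot by themselves form a Fermi theory, although (B) holds whenever their number is even. Two scalars together with two vectors of this energy satisfy (B), and satisfy (C) with $S=0$, so they can be fermions. As a check, a doublet of Dirac fields has this spectrum when rotations are made to act on the doublet index as well.

Our classification concerns bilinear Lagrangians with strictly positive energies, and we make no claim about interactions. The Pfaffian argument itself does not use (iii). Even without a gap, abnormal statistics requires $P_h(0,k)$ to be a constant times the square of a polynomial.

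The lesson for Galilean fields is that mass is indeed a charge like any other, as argued in \cite{ss04}, and that this works against the connection. If $D$ commutes with an invertible charge matrix such as $M$, then $\Theta$ exchanges the positive and negative charges in $V_h$. So $\det D_h(0,k)$ is, up to sign, the square of its restriction to positive charge, and (B) holds automatically. The polynomial Galilean energy satisfies (C) as well, in agreement with (\ref{eq:gal}). When a condensate breaks the symmetry generated by $M$, a single branch can acquire the energy $[(k^2/2m-\mu)^2+|\Delta_0|^2]^{1/2}$ with $\Delta_0\neq0$. Then (B) fails, and rotational invariance and the local action principle do fix the statistics.

\begin{thebibliography}{99}
\bibitem{ss04} E. C. G. Sudarshan and A. Shaji, arXiv:quant-ph/0409205.
\bibitem{ss03} A. Shaji and E. C. G. Sudarshan, arXiv:quant-ph/0306033.
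\bibitem{pv} G. D. Puccini and H. Vucetich, arXiv:quant-ph/0407208; arXiv:quant-ph/0502048.
\bibitem{ll67} J.-M. L\'evy-Leblond, Commun. Math. Phys. {\bf 4}, 157 (1967).
\bibitem{hagen} C. R. Hagen, arXiv:quant-ph/0403039.
\bibitem{wightman} A. S. Wightman, Electron. J. Diff. Eqns., Conf. {\bf 04}, 207 (2000).
\bibitem{lian} B. Lian, arXiv:1208.2744.
\bibitem{puzzle} {\em Thinking About A Feynman Puzzle}, arXiv:2612.23381.
\bibitem{gong} Z. Gong, R. H. Jonsson, and D. Malz, arXiv:2112.07527.
\bibitem{km} R. Koll\'ar and P. D. Miller, SIAM Rev. {\bf 56}, 73 (2014).
\bibitem{hanselka} C. Hanselka, arXiv:1610.06634.
\bibitem{scharlau} W. Scharlau, {\em Quadratic and Hermitian Forms} (Springer, Berlin, 1985).
\bibitem{witt} E. Witt, J. Reine Angew. Math. {\bf 171}, 4 (1934); see also M. Knebusch, Math. Z. {\bf 150}, 49 (1976).
\end{thebibliography}

\end{document}
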